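\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\intHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\PCoh}{PCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
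\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\bs}{\blacksquare}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Pure descent]{Pure descent of solid quasi-coherent complexes on rigid analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikami proved that solid quasi-coherent complexes descend along faithfully flat maps of affinoid algebras. We extend his theorem, with the same \v{C}ech nerve of ordinary completed tensor products, to pure maps of finite Tor-dimension. For bounded above complexes, purity alone is necessary and sufficient for universal descent. For unbounded complexes it is not sufficient. We also show that, for any pure map out of an affinoid algebra of dimension $d$, every complex is naturally a retract of the $d$-th partial totalization of its \v{C}ech complex. The bound $d$ is optimal, even for Laurent coverings.
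\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Descent of modules in commutative algebra does not need flatness. A ring map $A\to B$ is called \textit{pure} if $N\to N\otimes_AB$ is injective for every $A$-module $N$. By a theorem of Olivier, $A$-modules are equivalent to $B$-modules with a descent datum exactly when $A\to B$ is pure; see \cite{Oli70,JT84,AF22}. The faithfully flat maps are the pure maps of Tor-dimension $0$.

Now let $A\to B$ be a map of affinoid algebras over a complete non-archimedean field $K$. Write $B^{n}=B\hotimes_A\cdots\hotimes_AB$ for the ordinary completed tensor product with $n+1$ factors. If $A\to B$ is faithfully flat, then coherent modules descend by Bosch--G\"ortz and Gabber \cite{BG98}, and pseudo-coherent complexes descend by Mathew \cite{Mat22}. Mikami removed the finiteness conditions on the complexes by working in the $\infty$-category $\Dcal(A)\coloneqq\Dcal((A,A^\circ)_\bs)$ of solid quasi-coherent complexes of Clausen--Scholze and Andreychev \cite{CM,And21}.

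\begin{theorem}[{\cite[Theorem 0.3]{Mik22}}]\label{thm:mikami}
If $A\to B$ is faithfully flat, then
\begin{equation}\label{eq:descent}
p^*\colon \Dcal(A)\lra \varprojlim_{[n]\in\Delta}\Dcal(B^n)
\end{equation}
is an equivalence.
\end{theorem}

This was later extended to faithfully flat maps of animated affinoid algebras \cite{Mik23}. Related descent theorems for discrete rings and for perfectoid spaces are proved in \cite{Mann22,AM24}. There are also descent theorems for non-flat maps which use the \textit{derived} \v{C}ech nerve, such as \cite[\S 11]{BS17} and the second main result of \cite{Mat22}. They do not decide when \eqref{eq:descent} is an equivalence. For instance, $K[\varepsilon]/(\varepsilon^2)\to K$ is descendable in the sense of \cite{Mat16}, but its ordinary \v{C}ech nerve is constant, and $p^*$ is not even faithful.

In this paper we keep the functor \eqref{eq:descent} and weaken the hypothesis. Let $\Dcal^-\subset\Dcal$ consist of the bounded above objects. Our main theorem is as follows.

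\begin{theorem}\label{thm:main}
For a map $A\to B$ of affinoid $K$-algebras, the following are equivalent.
\begin{enumerate}
\item The map $A\to B$ is pure.
\item For every affinoid $A$-algebra $A'$, the functor $\Dcal(A')\to\varprojlim_{\Delta}\Dcal(A'\hotimes_AB^n)$ is fully faithful.
\item For every affinoid $A$-algebra $A'$, the functor $\Dcal^-(A')\to\varprojlim_{\Delta}\Dcal^-(A'\hotimes_AB^n)$ is an equivalence.
\end{enumerate}
If $A\to B$ is pure and of finite Tor-dimension, then \eqref{eq:descent} is an equivalence. In particular, this holds for every pure map when $A$ is regular.
\end{theorem}

The last assertion covers all finite injective maps out of a regular affinoid algebra. It also covers maps which cannot be refined by any faithfully flat map (Example \ref{ex}). We prove (3) for hypercovers as well (Corollary \ref{cor:hyper}).

It is natural to ask whether \eqref{eq:descent} is an equivalence for every pure map. The answer is no.

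\begin{theorem}\label{thm:counter}
Let $A\to B$ be pure, with $B$ regular. Then \eqref{eq:descent} is an equivalence if and only if $A$ is regular. In particular, it is not an equivalence for the split inclusion $K\la x^2,xy,y^2\ra\subset K\la x,y\ra$.
\end{theorem}

Our third result is quantitative, and it strengthens Theorem \ref{thm:mikami} in the flat case too. Write $M_{B^n}$ for the scalar extension of $M\in\Dcal(A)$. For a faithfully flat map of admissible formal models, Mikami showed that $M\to\Tot_2M_{B^\bullet}$ has a natural retraction \cite[Theorem 4.13]{Mik22}. For a faithfully flat map of affinoid algebras, \cite{Mik23} yields a retraction from some $\Tot_n$. We determine the best bound in terms of the dimension.

\begin{theorem}\label{thm:bound}
Let $A\to B$ be pure and $d=\dim A$. Then $M\to\Tot_dM_{B^\bullet}$ has a retraction which is natural in $M\in\Dcal(A)$. For every $d\geq1$, this fails with $\Tot_{d-1}$ in place of $\Tot_d$ for a Laurent covering of the $d$-dimensional polydisc.
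\end{theorem}

The proof of Theorem \ref{thm:mikami} uses flat formal models, a compact object $N_{B/A}$ corepresenting scalar extension, and base change along the \v{C}ech nerve. All three can fail for a pure map, and we describe what replaces them.

Instead of formal models we use points. Purity is a condition at the classical points, whereas solid modules see all of $\Spa(A,A^\circ)$, including the points of higher rank. We show that a pure map splits, in a suitable sense, on every infinitesimal neighbourhood of every adic point (Proposition \ref{prop:split}). A Nakayama lemma for solid modules (Proposition \ref{prop:nakayama}) makes this information global.

Compact corepresenting objects do exist over a Tate algebra, and there we follow Mikami's idea of bounding their cohomological amplitude. We pass to a singular base by induction on the dimension and by duality for a Noether normalization. As in \cite{Mann22}, the arguments take place in a category of functors.

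Finally, the failure of base change is measured by the modules $\Tor_i(B,B^\bullet)$. To handle them, we prove acyclicity for $\Theta(B^\bullet)$, where $\Theta$ is any coherent functor in the sense of Auslander \cite{Aus66}.

\begin{remark}
One case is left open. If $A\to B$ is pure of infinite Tor-dimension and $B$ is singular, we have no necessary and sufficient condition for the effectivity of all unbounded descent data.
\end{remark}

\subsection*{Outline of the paper}
Section 1 collects facts on solid complexes and studies scalar extension with coefficients. Section 2 proves the Nakayama lemma, and Section 3 treats pure maps at adic points. In Section 4 we prove full faithfulness and Theorem \ref{thm:bound}. In Section 5 we prove Theorems \ref{thm:main} and \ref{thm:counter}. Section 6 deduces pure descent for pseudo-coherent and perfect complexes.

\subsection*{Convention}
\begin{itemize}
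\item The valuation of $K$ is non-trivial, and $\pi\in\Ocal_K$ is a pseudo-uniformizer. An affinoid algebra $A$ is always over $K$ and is identified with the pair $(A,A^\circ)$. Letters such as $T,u,w$ in $A\la T\ra$ stand for finite sets of variables.
\item Degrees are cohomological, and \textit{static} means concentrated in degree $0$. The ordinary derived $\infty$-category of a ring $S$ is $D(S)$. For ordinary modules, $\otimes$ and $\hotimes$ are underived.
\item The subcategory of injective maps in $\Delta$ is $\Delta_s$. We write $\Tot$ and $\Tot_n$ for limits over $\Delta_s$ and $\Delta_{s,\leq n}$. The latter is a finite limit. For a cosimplicial object, $\Tot$ is the limit over $\Delta$. An augmentation sits in degree $-1$; thus $B^{-1}=A$.
\item A tower $(W_n)$ is \textit{pro-zero} if for each $n$ some transition map $W_m\to W_n$ is null.
\item As in \cite{Mik22}, we suppress the cutoff cardinal in the definition of condensed sets.
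\end{itemize}

\section{Review of solid complexes and scalar extension}

\subsection{Solid complexes}
An \textit{affinoid field} is a complete non-archimedean extension $L$ of $K$ together with an open bounded valuation subring $L^+\supset\Ocal_K$. An \textit{extension} $L\subset L'$ of affinoid fields is required to satisfy $L'^+\cap L=L^+$. By a \textit{pair} we mean a quotient $S$ of some $L\la T\ra$, together with the integral closure $S^+$ of the image of $L^+\la T\ra$.

A map of pairs $S\to C$ is \textit{finite} if $C$ is a finite $S$-module and $C^+$ is the integral closure of $S^+$. It is \textit{of finite type} if it extends to a finite surjection $S\la T\ra\to C$. Every map of affinoid algebras is of finite type, and it is finite as soon as it is module-finite \cite[\S 6.3.4]{BGR}.

A \textit{point} of an affinoid algebra $C$ is a map of pairs $C\to L$ to an affinoid field. It is \textit{centered} at the element of $\Spa(C,C^\circ)$ defined by $L^+$. We give $C_L=C\hotimes_KL$ the smallest ring of integral elements containing $C^\circ$ and $L^+$. The ring map $C\to C_L$ is flat.

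For a pair $S$, put $\Dcal(S)=\Dcal((S,S^+)_\bs)$ and $\Gamma=R\Hom_S(\underline S,-)$. Scalar extension along $S\to C$ is written $M\mapsto M_C$. It is symmetric monoidal and right t-exact. We use the following known facts.

\begin{enumerate}
\item[(S1)] The objects $P_I(S)=(\prod_I\underline\Zbb)\Lotimes_{\Zbb_\bs}S_\bs$ are static. They are compact projective generators, and $P_I\Lotimes P_J\simeq P_{I\times J}$. Moreover $P_I(S)=\varinjlim_{Z,M}\prod_I\underline M$. Here $Z\subset S^+$ runs over finitely generated subrings, and $M\subset S$ runs over closed $Z$-submodules with finitely generated image in every $S/\pi^cS_0$, where $S_0\supset Z[\pi]$ is a ring of definition \cite[Theorem 3.27]{And21}.
\item[(S2)] There is a fully faithful, symmetric monoidal, colimit-preserving functor $\Cond\colon D(S)\to\Dcal(S)$, compatible with scalar extension \cite[Theorem 5.9, Lemma 5.10]{And21}. Since $S$ is noetherian, the open mapping theorem gives $\Cond(F)=\underline F$ for finite modules $F$, so $\Cond$ is t-exact. We write $F\Lotimes_SM$ for the tensor product of $\Cond(F)$ with $M\in\Dcal(S)$.
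\item[(S3)] If $S\to C$ is finite, then $\Dcal(C)$ is the $\infty$-category of $\underline C$-modules in $\Dcal(S)$, and $M_C=C\Lotimes_SM$ \cite[Proposition 3.32]{And21}.
\item[(S4)] The scalar extension $M\la T\ra\coloneqq M_{S\la T\ra}$ equals $R\intHom_\Zbb(R\intHom_\Zbb(\Zbb[T],\Zbb),M)$, by \cite[Lemma 2.9]{Mik22} and \cite[Lemmas 3.8, 4.7]{And21}. Hence $M\mapsto M\la T\ra$ is t-exact, and it commutes with limits, colimits and restriction of scalars in $S$.
\end{enumerate}

An object $N\in\Dcal(S)$ is \textit{pseudo-coherent} if it is bounded above and $R\Hom(N,-)$ commutes with filtered colimits in each $\Dcal^{\geq j}(S)$. This property is preserved by scalar extension.

\subsection{Scalar extension with coefficients}
\begin{definition}
For $S\to C$ of finite type and $F\in D(C)$, let
$$\Phi^S_F\colon\Dcal(S)\to\Dcal(S);\quad M\mapsto F\Lotimes_CM_C.$$
\end{definition}

This is functorial in $(C,F)$ and exact in $F$. It preserves colimits, and it is right t-exact if $F\in D^{\leq0}(C)$. By (S3), it does not change when $F$ is restricted along a finite map $C'\to C$ over $S$. In particular, for a finite surjection $S\la T\ra\to C$,
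\begin{equation}\label{eq:phi}
\Phi_F^S(M)\simeq F\Lotimes_{S\la T\ra}M\la T\ra.
\end{equation}
Let $\Dcal(S)^\vee$ be the $\infty$-category of colimit-preserving functors from $\Dcal(S)$ to spectra. Its compact objects are the functors $h_N=R\Hom(N,-)$ with $N$ compact.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item If $F$ is perfect over $S\la T\ra$, then $\Phi^S_F$ preserves limits, and $\Gamma\Phi^S_F\simeq h_{N_F}$ for a compact object $N_F$.
\item There is an exact functor $\varphi\mapsto\widetilde\varphi$ from $\Dcal(S)^\vee$ to endofunctors of $\Dcal(S)$ which sends $h_N$ to $R\intHom(N,-)$, and sends $\Gamma\Phi^S_F$ to $\Phi^S_F$ naturally in $(C,F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume $F=S\la T\ra$ and apply (S4). For (2), define $\widetilde\varphi(M)$ by
$$R\Hom(P,\widetilde\varphi(M))=\varphi(R\intHom(P,M))\quad\text{for compact }P.$$
We have to see that the natural map $\Phi^S_F(R\intHom(P,M))\to R\intHom(P,\Phi^S_F(M))$ is an equivalence. By (S1), $R\intHom(P,-)$ preserves colimits. So both sides preserve colimits in $F\in D(S\la T\ra)$, and the case $F=S\la T\ra$ follows from (S4).
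\end{proof}

For an augmented semicosimplicial object $E^\bullet$ of a stable $\infty$-category, put $W_{-1}(E^\bullet)=E^{-1}$ and $W_n(E^\bullet)=\fib(E^{-1}\to\Tot_nE^\bullet)$. There are fiber sequences
\begin{equation}\label{eq:W}
W_n(E^\bullet)\to W_{n-1}(E^\bullet)\to E^n[-n].
\end{equation}
We call $E^\bullet$ \textit{acyclic} if $\varprojlim_nW_n(E^\bullet)=0$. For functors this is understood objectwise. By Lemma \ref{lem:phi} (2), a transition map of the tower $W_n(\Phi^S_{F^\bullet})$ is null as soon as it is null after applying $\Gamma$.

\begin{lemma}\label{lem:exact}
Let $E^\bullet$ take values in $\Dcal(S)$. If the complex $0\to H^j(E^{-1})\to H^j(E^0)\to\cdots$ is exact for every $j$, then $E^\bullet$ is acyclic.
\end{lemma}
\begin{proof}
By induction on $n$, \eqref{eq:W} identifies $H^{j+n}(W_{n-1})$ with the cocycles in $H^j(E^n)$. So all transition maps vanish on cohomology. Since products are exact, the limit is zero.
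\end{proof}

\subsection{The case of a Tate algebra}
Let $R=K\la u_1,\dots,u_d\ra$. Every $R\la T\ra$ is regular, so Lemma \ref{lem:phi} (1) applies to every finite module $F$ over an affinoid $R$-algebra $C$.

\begin{lemma}\label{lem:amplitude}
For such $F$, we have $\Phi^R_F(\Dcal^{\geq0})\subset\Dcal^{\geq-d}$ and $N_F\in\Dcal^{\leq d}(R)$.
\end{lemma}
\begin{proof}
Suppose first that $d=0$, and argue by induction on the dimension of the support of $F$. Take a Noether normalization $K\la T\ra\to C/\Ann F$. There is an exact sequence $0\to K\la T\ra^a\to F\to F'\to0$ with $F'$ a torsion module. Hence $\Phi_F^K$ is left t-exact, by (S4) and induction.

In general, regard $C'=C\la u_1',\dots,u_d'\ra$ as an $R$-algebra through $u\mapsto u'$. Then $u'\mapsto u$ defines a surjection of $R$-algebras $C'\to C$. The $C'$-module $F$ is resolved by the Koszul complex of $u'-u$ on $F\otimes_CC'$, which has length $d$. Writing $C$ as a quotient of $K\la T\ra$, we get from \eqref{eq:phi}
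$$\Phi^R_{F\otimes_CC'}(M)\simeq F\Lotimes_{K\la T\ra}M\la T\ra\simeq\Phi^K_F(M)\quad\text{in }\Dcal(K).$$
This proves the first assertion. For the second, note that $N_F$ is bounded above. If $V=H^e(N_F)$ is its highest non-zero cohomology, then $H^{-e}R\Hom(N_F,V)\neq0$, so $e\leq d$.
\end{proof}

\begin{proposition}\label{prop:tate}
Let $C^\bullet$ be an augmented semicosimplicial affinoid $R$-algebra, and $F^\bullet$ a $C^\bullet$-module with each $F^n$ finite over $C^n$. Write $\Gamma W_n(\Phi^R_{F^\bullet})=h_{N_n}$ and $N_\infty=\varinjlim_nN_n$. Then $N_\infty$ is pseudo-coherent, and $\Phi^R_{F^\bullet}$ is acyclic if and only if $N_\infty=0$. In that case $N_d\in\Dcal^{\leq-1}(R)$.
\end{proposition}
\begin{proof}
By \eqref{eq:W}, the $N_n$ are compact and $\cofib(N_{n-1}\to N_n)=N_{F^n}[n+1]$. Thus $\cofib(N_n\to N_\infty)\in\Dcal^{\leq d-n-2}$ by Lemma \ref{lem:amplitude}. This gives the first and last assertions. The middle one holds because $\varprojlim_nW_n(\Phi^R_{F^\bullet})=R\intHom(N_\infty,-)$.
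\end{proof}

\begin{corollary}\label{cor:flat}
Let $R\to C$ be a faithfully flat map of affinoid algebras, and $M\in\Dcal(R)$. If $M_C\in\Dcal^{\leq j}(C)$, then $M\in\Dcal^{\leq j+d}(R)$.
\end{corollary}
\begin{proof}
Let $F^\bullet=C^\bullet$ be the \v{C}ech nerve. By Theorem \ref{thm:mikami} and Proposition \ref{prop:tate}, the map $\underline R=N_{-1}\to N_d$ is null. So $M$ is a retract of $\Tot_dM_{C^\bullet}$.
\end{proof}

\section{A Nakayama lemma for solid modules}
Let $S$ be a reduced affinoid algebra or an affinoid field, so that $S^+$ is a ring of definition. We call a matrix $(a_{ji})_{j\in J,i\in I}$ over $S$ \textit{tame} if it has the following two properties.
\begin{itemize}
\item Each row tends to zero.
\item There is a finitely generated subring $Z\subset S^+$ such that, for every $c$, the entries generate a finite $Z$-submodule of $S/\pi^cS^+$.
\end{itemize}
For a closed subgroup $M\subset S$, the maps $\prod_I\underline\Zbb\to\underline M$ are the families in $M$ tending to zero. Hence (S1) identifies the maps $P_I(S)\to P_J(S)$ with the tame matrices. Composition is matrix multiplication, and scalar extension acts entrywise.

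\begin{lemma}\label{lem:spread}
Let $U$ be a reduced affinoid algebra and $U\to L$ a point. Suppose that $\delta\colon P_I(U)\to P_J(U)$ becomes surjective over $L$. Then the point factors through a rational localization $U'$ of some $U\la w\ra$ over which $\delta$ is surjective.
\end{lemma}
\begin{proof}
Let $s$ be a section of $\delta$ over $L$. Choose $c$ such that $\pi^c\delta$ has entries in $\pi U^\circ$. Since $s$ is tame, there are an integer $a$ and a finite family $\bar w$ in $L^+$ such that every entry of $s$ lies in $\pi^{-a}\Zbb[\bar w]+\pi^cL^+$. Extend the point to $U\la w\ra$ by $w\mapsto\bar w$. Lift each entry of $s$, modulo $\pi^cL^+$, to $\pi^{-a}\Zbb[w]$, and lift the entries lying in $\pi^cL^+$ to $0$. We obtain a tame matrix $s'$ over $U\la w\ra$.

The matrix $\epsilon=1-\delta s'$ is tame, say with respect to $Z$. Its image over $L$ is $\delta(s-s')$, which has entries in $\pi L^+$. Choose finitely many entries $\epsilon_1,\dots,\epsilon_k$ of $\epsilon$ whose $Z$-span contains all entries modulo $\pi U\la w\ra^\circ$. Let $U'$ be the localization defined by $|\epsilon_l|\leq|\pi|$ for $1\leq l\leq k$. It is reduced, the point factors through it, and all entries of $\epsilon$ lie in $\pi U'^\circ$.

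Modulo any $\pi^bU'^\circ$, the series $\sum_{n\geq0}\epsilon^n$ is a finite sum of matrices which are tame with respect to $Z$. So it is tame, and $\delta s'$ is invertible over $U'$.
\end{proof}

\begin{proposition}\label{prop:nakayama}
Let $R=K\la u_1,\dots,u_d\ra$, and let $N\in\Dcal(R)$ be pseudo-coherent. Suppose that every element of $\Spa(R,R^\circ)$ is the center of a point $R\to L$ with $N_L=0$. Then $N=0$.
\end{proposition}
\begin{proof}
Fix such a point. Consider its factorizations through rational localizations $U$ of rings $R\la w\ra$. If $N_U\in\Dcal^{\leq e}(U)$, then $H^e(N_U)$ is finitely presented, so it is the cokernel of some $\delta\colon P_I(U)\to P_J(U)$. Since $N_L=0$, the map $\delta$ becomes surjective over $L$. Lemma \ref{lem:spread} gives another such factorization $U'$ with $N_{U'}\in\Dcal^{\leq e-1}(U')$. Hence for any given $j$ we can find $U$ with $N_U\in\Dcal^{\leq j}(U)$.

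The map $\Spa(U,U^\circ)\to\Spa(R,R^\circ)$ is smooth, hence open \cite[Proposition 1.7.8]{Hub96}. As the point varies, finitely many of these images cover $\Spa(R,R^\circ)$. The product of the corresponding rings $U$ is faithfully flat over $R$, so $N\in\Dcal^{\leq j+d}(R)$ by Corollary \ref{cor:flat}. Since $j$ is arbitrary, $N=0$.
\end{proof}

\section{Pure maps of affinoid algebras}

\subsection{First properties and examples}
\begin{lemma}\label{lem:pure}
A map $A\to B$ of affinoid algebras is pure if and only if $N\to N\otimes_AB$ is injective for all $A$-modules $N$ of finite length. In that case $A'\to A'\hotimes_AB$ is pure for every affinoid $A$-algebra $A'$.
\end{lemma}
\begin{proof}
Every module is a filtered colimit of finite modules, and a finite module embeds in the product of its quotients of finite length. This gives the first assertion. An $A'$-module $N$ of finite length is finite-dimensional over $K$, so $N\otimes_{A'}(A'\hotimes_AB)=N\otimes_AB$. This gives the second.
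\end{proof}

\begin{example}\label{ex}
(1) A finite injective map out of a regular affinoid algebra splits as a map of modules \cite{Hoc73}, so it is pure.

(2) The following is an affinoid form of a well-known example of Hochster. Let $K$ have characteristic $0$. Let $B$ be the Tate algebra on the entries $a_{ij}$ of a $2\times3$ matrix, and map $A=K\la x,y,z\ra$ to $B$ by the three maximal minors. Put $\mfrak=(x,y,z)$. The Reynolds operator of $\mathrm{SL}_2$ gives $A$-linear retractions of the maps $A/\mfrak^r\to B/(a_{ij})^{2r}$. Above every other maximal ideal of $A$ there is a maximal ideal of $B$ at which the map is smooth. So $A\to B$ is pure by Lemma \ref{lem:pure}.

No $B$-algebra $C$ is faithfully flat over $A$. Indeed, each row of the matrix gives a linear relation among $x,y,z$. Flatness would force $a_{ij}\in\mfrak C$, and hence $\mfrak C=\mfrak^2C$.
\end{example}

\subsection{Purity at adic points}
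For a point $R\to L$ of an affinoid algebra, let $\Ical(L)$ be the category of its factorizations $R\to R'\to L$ through points of affinoid algebras. It has finite colimits, so it is filtered. Put
$$\Ocal_m=\varinjlim_{R'\in\Ical(L),\ c\geq0}R'\la T_1/\pi^c,\dots,T_m/\pi^c\ra.$$
Similar rings of power series with parameters occur in \cite{CL11}. The next proof is R\"uckert's classical argument.

\begin{lemma}\label{lem:germ}
The ring $\Ocal_m$ is noetherian and local, and $\Ocal_m/(T)^r=L[T]/(T)^r$ for all $r$.
\end{lemma}
\begin{proof}
Any element of $L^+$ can be adjoined to $R'$ as a new variable, and $R'$ can be replaced by $R'/\ker(R'\to L)$. Hence $\Ocal_0=L$, the formula for $\Ocal_m/(T)^r$ holds, and $\Ocal_m\to L[[T]]$ is injective.

Let $m\geq1$ and $0\neq f\in\Ocal_m$. Write $T'=(T_1,\dots,T_{m-1})$. After a linear change of variables over $\Ocal_K$, the series $f(0,T_m)\in L[[T_m]]$ has finite order $e$. Enlarging $R'$ and multiplying by a unit, we may assume $f(0,T_m)\equiv T_m^e\bmod T_m^{e+1}$ over $R'$. For $b$ large, and then $c$ large, we have
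$$f=\pi^{be}\bigl((T_m/\pi^b)^e+g\bigr)\quad\text{in }R'\la T'/\pi^c,T_m/\pi^b\ra,$$
where $g$ has Gauss norm less than $1$. By successive approximation, every element of this ring is congruent modulo $f$ to a polynomial in $T_m$ of degree less than $e$ over $R'\la T'/\pi^c\ra$. Every element of $\Ocal_m$ comes from such a ring. So $\Ocal_m/(f)$ is finite over $\Ocal_{m-1}$, and it is zero if $f\notin(T)$. The lemma follows by induction on $m$.
\end{proof}

\begin{lemma}\label{lem:section}
Let $R$ be an affinoid algebra, $F$ a finite $R\la T_1,\dots,T_m\ra$-module, and $s\in F$. Suppose that $s$ is non-zero in $F/\nfrak F$ for every maximal ideal $\nfrak$ of $R$. Let $R\to L$ be a point. Then, after an extension of $L$, there are $t\in(L^+)^m$ and $r\geq1$ such that $s$ is non-zero in $F\otimes_{R\la T\ra}L[T]/(T-t)^r$.
\end{lemma}
\begin{proof}
For $R'\in\Ical(L)$, let $J_{R'}\subset R'\la T\ra$ be the annihilator of $s\in F\otimes_{R\la T\ra}R'\la T\ra$. Let $J(L)\subset L\la T\ra$ be the ideal generated by the images of all $J_{R'}$. As $L\la T\ra$ is noetherian, it is generated by a single $J_{R'}$.

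We claim that $J(L)$ has a zero in $(L'^+)^m$ for some extension $L'$. Put $C=R'\la T\ra/J_{R'}$. By hypothesis $C/\nfrak'C\neq0$ for every maximal ideal $\nfrak'$ of $R'$. So the image of $\Spa(C,C^\circ)\to\Spa(R',R'^\circ)$ contains all classical points. In the constructible topology this image is closed and the classical points are dense \cite[\S 4]{Hub93}. Hence the map is surjective. Its base change to $\Spa(L,L^+)$ therefore has a point above the closed point \cite[Lemma 3.9]{Hub94}. We take for $L'$ the completed residue field of that point.

Repeating this, we get extensions $L=L_0\subset L_1\subset\cdots$ and zeros $t_k\in(L_{k+1}^+)^m$ of $J(L_k)$. Let $L_\infty$ be the completed union. The ideals $J(L_k)L_\infty\la T\ra$ increase, so they stabilize. For large $k$, it follows that $t_k$ is a zero of $J(L_{k+1})$. Replacing $L$ by $L_{k+1}$, we may assume that $J(L)$ has a zero $t\in(L^+)^m$. We replace $R$ by $R\la w\ra$ with $w\mapsto t$, which does not change $J(L)$, and translate $T$ by $w$. Thus we may assume $t=0$.

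Suppose that $s$ vanishes in $F\otimes\Ocal_m$. Then it vanishes over some $R'\la T/\pi^c\ra$. This ring is flat over $R'\la T\ra$, so $J_{R'}$ generates its unit ideal. Evaluation at $T=0$ in $L$ gives a contradiction. Hence $s\neq0$ in $F\otimes\Ocal_m$, and we conclude by Lemma \ref{lem:germ} and Krull's intersection theorem.
\end{proof}

We now test purity on the injective hull of the residue field, as is usual in local algebra; compare \cite[\S 2]{AF22}.

\begin{proposition}\label{prop:split}
Let $A\to B$ be pure, and let $x\colon A\to L$ be a point. After an extension of $L$, the following holds. Let $\mfrak=\ker(A_L\to L)$, and let $\Lambda=A_L/\mfrak^r$ for any $r\geq1$. Then there are a finite map of pairs $\Lambda\to\Lambda'$ with a $\Lambda$-linear retraction, and a map of pairs $B_L\to\Lambda'$ over $A_L$.
\end{proposition}
\begin{proof}
The conclusion for a given $r$ persists under extension of $L$. By taking a completed union of extensions, it is enough to treat one $r$.

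Write $A$ as a quotient of $K\la v_1,\dots,v_k\ra$, and $B=A\la T\ra/(b_1,\dots,b_l)$. The $\Lambda$-module $E=\Hom_L(\Lambda,L)$ has a one-dimensional socle. Choose a basis $e_1,\dots,e_q$ adapted to a composition series, so that $e_1$ spans the socle. Each $v_i-x(v_i)$ acts by a strictly triangular matrix. After rescaling the basis, the matrices of the $v_i$ have entries in $L^+$.

Take the Tate algebra on the entries of $k$ generic $q\times q$ matrices $V_1,\dots,V_k$. Let $R$ be its quotient by the relations saying that the $V_i$ commute and satisfy the equations of $A$. The module $E$ defines a point $R\to L$. Put
$$F=R\la T\ra^q\Big/\sum_jb_j(V,T)R\la T\ra^q,$$
and let $s\in F$ be the first basis vector. For a maximal ideal $\nfrak$ of $R$, we have $F/\nfrak F=(R/\nfrak)^q\otimes_AB$. By purity, $s$ is non-zero there.

We apply Lemma \ref{lem:section}. After an extension of $L$, the element $e_1\otimes1$ is non-zero in $E\otimes_\Lambda\Lambda'$, where
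$$\Lambda'=B_L\big/\bigl(\mfrak^rB_L+(T-t)^{r'}\bigr)$$
for some $r'$ and some $t$ with coordinates in $L^+$. The condition on $t$ ensures that $\Lambda\to\Lambda'$ is a finite map of pairs. The map $E\to E\otimes_\Lambda\Lambda'$ is injective, because it is injective on the socle. Its $L$-dual is the map $\Hom_\Lambda(\Lambda',\Lambda)\to\Lambda$ given by evaluation at $1$. This dual is surjective, which provides the retraction.
\end{proof}

\section{Full faithfulness and the optimal bound}

\subsection{Acyclicity}
Let $A$ be a noetherian ring. Consider the smallest class of $A$-linear endofunctors of the category of $A$-modules which contains the identity and is closed under finite sums and under kernels and cokernels of natural transformations. We call its members \textit{coherent functors}. Examples are the functors $\Tor_i^A(N,-)$ with $N$ finite.

A coherent functor $\Theta$ induces a coherent functor over every noetherian $A$-algebra $C$. For a finite $C$-module $G$, the following hold.
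\begin{enumerate}
\item[(C1)] The $C$-module $\Theta(G)$ is finite, and its formation commutes with flat base change in $C$.
\item[(C2)] For an ideal $I\subset C$, the map $\{\Theta(G)/I^r\Theta(G)\}_r\to\{\Theta(G/I^rG)\}_r$ is a pro-isomorphism.
\end{enumerate}
Indeed, both statements hold for the identity and pass to kernels and cokernels. For (C2) this uses the Artin--Rees lemma.

By Lemma \ref{lem:pure}, pure maps and finite disjoint unions define a topology on affinoids, the \textit{pure topology}. A \textit{pure hypercover} of an affinoid algebra $A$ is an augmented semicosimplicial affinoid algebra $B^\bullet$ with $B^{-1}=A$ whose latching maps are pure. The \v{C}ech nerve of a pure map is an example. A sheaf is hypercomplete if and only if it satisfies descent for all pure hypercovers \cite[Proposition A.5.7.2]{SAG}.

In the next two results, $B^\bullet$ is a pure hypercover of $A$, $S=A/\afrak$ is a quotient, and $\Theta$ is a coherent functor over $A$ killed by $\afrak$. Thus $F^\bullet=\Theta(B^\bullet)$ is a module over the affinoid $S$-algebras $B^\bullet/\afrak B^\bullet$.

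\begin{proposition}\label{prop:acyclic}
For any map $R=K\la u\ra\to S$, the diagram $\Phi^R_{F^\bullet}$ is acyclic.
\end{proposition}
\begin{proof}
Suppose first that $B^\bullet$ is the \v{C}ech nerve of $A\to B$. Since $\Phi^R_F(M)=\Phi^{R\la v\ra}_F(M\la v\ra)$, we may add variables and assume that $R\to S$ is surjective. By Propositions \ref{prop:tate} and \ref{prop:nakayama}, it suffices to prove the following. For a point $x\colon R\to L$, after an extension of $L$, the diagram $\Phi^R_{F^\bullet}(M)$ is acyclic for all $M\in\Dcal(L)$.

Write $B$ as a quotient of $A\la T\ra$, and let $T^{(n)}$ consist of $n+1$ copies of $T$. Then $F^\bullet$ is a module over $R\la T^{(\bullet)}\ra$. Let $\Kos$ denote the Koszul complex on $u-x(u)$. By (C1), we have
$$F^\bullet\Lotimes_{R\la T^{(\bullet)}\ra}L\la T^{(\bullet)}\ra\simeq\Kos\Theta(B_L^\bullet)$$
as modules over $R_L\la T^{(\bullet)}\ra$. So \eqref{eq:phi}, (S4) and invariance under finite maps give
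\begin{equation}\label{eq:fiber}
\Phi^R_{F^\bullet}(M)\simeq\Phi^L_{\Kos\Theta(B_L^\bullet)}(M).
\end{equation}
If $x$ does not factor through $S$, this is zero. Otherwise $x$ is a point of $A$. We extend $L$ as in Proposition \ref{prop:split} and use the notation there.

Fix $j$. For a pair $C$ of finite type over $A_L$ and a finite $C$-module $G$, put
$$\theta(C,G)=H^j\bigl(\Phi^L_{\Kos\Theta(G)}(M)\bigr).$$
By Lemma \ref{lem:exact}, it is enough to show that the augmented complex $\theta(B_L^\bullet,B_L^\bullet)$ is exact.

The finitely many functors $H^i\Kos\Theta$ are coherent over $A_L$ and killed by $\mfrak$. By (C2), the map $\Kos\Theta(G)\to\{\Kos\Theta(G/\mfrak^rG)\}_r$ is a pro-isomorphism on each cohomology module. These complexes are uniformly bounded, so $\theta(C,G)\to\{\theta(C,G/\mfrak^rG)\}_r$ is a pro-isomorphism too. Exactness can be checked in the pro-category. It therefore suffices to show that $\theta(B_\Lambda^\bullet,B_\Lambda^\bullet)$ is exact for each $\Lambda=A_L/\mfrak^r$, where $B_\Lambda^\bullet=B_L^\bullet\otimes_{A_L}\Lambda$.

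Put $B^\bullet_{\Lambda'}=B^\bullet_\Lambda\otimes_\Lambda\Lambda'$. The linear retraction $\Lambda'\to\Lambda$ makes our complex a direct summand of
$$\theta(B_\Lambda^\bullet,B_{\Lambda'}^\bullet)\cong\theta(B_{\Lambda'}^\bullet,B_{\Lambda'}^\bullet).$$
Now $B^\bullet_{\Lambda'}$ is the \v{C}ech nerve of $\Lambda'\to B^0_{\Lambda'}$. This map has a retraction as a map of pairs, induced by $B_L\to\Lambda'$. So the nerve is split, and the last complex is contractible.

Now let $B^\bullet$ be any pure hypercover, and let $V\in\Dcal(R)$ be static. By the case just proved, $C\mapsto\Gamma\Phi^R_{\Theta(C)}(V)$ is a sheaf for the pure topology on affinoid $A$-algebras. Its values are uniformly bounded below by Lemma \ref{lem:amplitude}, so it is hypercomplete. Hence the object $N_\infty$ of Proposition \ref{prop:tate} satisfies $R\Hom(N_\infty,V)=0$ for all static $V$. Being bounded above, it is zero.
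\end{proof}

Over $S$ itself, the functors $\Phi^S_{F^n}$ need not be corepresentable. We show that the tower is nevertheless equivalent to a tower of corepresentable functors.

\begin{theorem}\label{thm:prozero}
The tower $W_n(\Phi^S_{F^\bullet})$ of endofunctors of $\Dcal(S)$ is pro-zero.
\end{theorem}
\begin{proof}
We use induction on $\dim S$, for all $\Theta$ at once; the case $S=0$ is trivial. Note that if $F$ is a module over a quotient $S'$ of $S$, then $\Phi^S_F(M)=\Phi^{S'}_F(M_{S'})$. Some product $\mathfrak p_1\cdots\mathfrak p_k$ of primes containing $\afrak$ lies in $\afrak$. Filtering $\Theta$ by the coherent functors $\mathfrak p_1\cdots\mathfrak p_i\Theta$, we may assume that $S$ is a domain. Put $\varphi_n=\Gamma W_n(\Phi^S_{F^\bullet})\in\Dcal(S)^\vee$.

\textit{Step 1. For $0\neq f\in S$, the tower $\cofib(f\colon\varphi_n\to\varphi_n)$ is pro-zero.} The kernel and cokernel of $f$ on $\Theta$ are coherent functors with values in $S/f$-modules. So this follows from the induction hypothesis.

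\textit{Step 2. For each $n$, there is $0\neq f\in S$ such that $f\colon\varphi_n\to\varphi_n$ factors through a compact object.} The property says that the identity is $S$-torsion in the Verdier quotient of $\Dcal(S)^\vee$ by the compact objects. It is therefore stable under shifts and extensions. By \eqref{eq:W}, it suffices to prove it for $\Gamma\Phi_F^S$ with $F$ a finite $S\la T\ra$-module.

Since $S$ is excellent \cite{Kie69}, there is $g\neq0$ such that $S[1/g]$ is regular. The map $S\to S\la T\ra$ is flat and has regular fibers over maximal ideals. So $S\la T\ra[1/g]$ is regular, say of dimension $e$. Truncating a free resolution gives a fiber sequence $P\to F\to F'[e+1]$, with $P$ perfect and $F'$ a finite module. The group $\Ext^{e+1}_{S\la T\ra}(F,F')$ vanishes after inverting $g$. Hence some $g^a\colon F\to F$ factors through $P$, and Lemma \ref{lem:phi} (1) applies.

\textit{Step 3.} By Step 1, for given $n$ and $f\neq0$, the map $\varphi_m\to\varphi_n$ lifts along $f\colon\varphi_n\to\varphi_n$ when $m$ is large. By Step 2, we can then choose $n_0<n_1<\cdots$ and factorizations $\varphi_{n_{k+1}}\to h_{Q_k}\to\varphi_{n_k}$ of the transition maps, with $Q_k$ compact. Put $Q=\varinjlim_kQ_k$. Then
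$$\varprojlim_n\varphi_n(M)\simeq R\Hom_S(Q,M)\quad\text{for }M\in\Dcal(S).$$
It remains to show $Q=0$. Indeed, compactness then implies that each $Q_k$ maps to zero in a later $Q_l$.

Take a Noether normalization $R\to S$, and put $\omega=R\Hom_R(S,R)\in D(S)$. As $S$ is perfect over $R$, the forgetful functor $\Dcal(S)\to\Dcal(R)$ has the right adjoint $V\mapsto\omega\Lotimes_RV$. The complex $\omega$ is bounded with finite cohomology modules, and it is generically free of rank one in degree $0$. So there is a map $S\to\omega$ on whose cone $\omega'$ some $f\neq0$ acts by zero.

By Step 1, $f$ acts invertibly on $R\Hom_S(Q,-)$. Thus $R\Hom_S(Q,\omega'\Lotimes_RV)=0$ for $V\in\Dcal(R)$, and
\begin{align*}
R\Hom_R(Q,V)&\simeq R\Hom_S(Q,\omega\Lotimes_RV)\simeq R\Hom_S(Q,V_S)\\
&\simeq\varprojlim_n\Gamma W_n(\Phi^R_{F^\bullet})(V).
\end{align*}
The last term vanishes by Proposition \ref{prop:acyclic}. Hence $Q=0$.
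\end{proof}

\begin{corollary}\label{cor:ff}
For a pure hypercover $B^\bullet$ of $A$, the functor $p^*\colon\Dcal(A)\to\Tot\Dcal(B^\bullet)$ is fully faithful. Moreover $M\to\{\Tot_nM_{B^\bullet}\}_n$ is a pro-isomorphism for every $M\in\Dcal(A)$.
\end{corollary}
\begin{proof}
The right adjoint of $p^*$ is $M^\bullet\mapsto\Tot M^\bullet$. Apply Theorem \ref{thm:prozero} with $S=A$ and $\Theta$ the identity.
\end{proof}

\subsection{The optimal bound}
The next two propositions prove Theorem \ref{thm:bound}.

\begin{proposition}\label{prop:retract}
Let $B^\bullet$ be a pure hypercover of $A$, and $d=\dim A$. Then the natural transformation $W_d(\Phi^A_{B^\bullet})\to\mathrm{id}$ is null. Equivalently, $M\to\Tot_dM_{B^\bullet}$ has a natural retraction.
\end{proposition}
\begin{proof}
Write $W=W_d(\Phi^A_{B^\bullet})$. Take a Noether normalization $R=K\la u_1,\dots,u_d\ra\to A$, and put $\omega=R\Hom_R(A,R)$. Let $i_*\colon\Dcal(A)\to\Dcal(R)$ be the forgetful functor, and $i^!=\omega\Lotimes_R-$ its right adjoint. Consider the transformation
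$$\alpha\colon\Gamma Wi^!\to\Gamma i^!=\Gamma i_*i^!\to\Gamma\quad\text{in }\Dcal(R)^\vee.$$
By the triangle identity, $\Gamma W\to\Gamma$ is the composite of the unit $\Gamma W\to\Gamma Wi^!i_*$ with $\alpha i_*$. So it suffices to show that $\alpha$ is null.

Represent $\omega$ by a complex $\omega^*=(\omega^0\to\cdots\to\omega^d)$ of finite $A$-modules. We have $i_*\Phi^A_{B^\bullet}i^!\simeq\Phi^R_{B^\bullet\Lotimes_A\omega}$. The map $B^\bullet\Lotimes_A\omega\to B^\bullet\otimes_A\omega^*$ to the termwise tensor product is an equivalence on the augmentation term. Hence $\alpha$ factors through
$$\psi=\Gamma W_d(\Phi^R_{B^\bullet\otimes_A\omega^*}).$$
This functor has a finite filtration with graded pieces $\Gamma W_d(\Phi^R_{B^\bullet\otimes_A\omega^j})[-j]$ for $0\leq j\leq d$. Each $-\otimes_A\omega^j$ is a coherent functor. By Propositions \ref{prop:acyclic} and \ref{prop:tate}, the $j$-th piece is corepresented by an object of $\Dcal^{\leq-1-j}(R)$. So $\psi=h_N$ with $N\in\Dcal^{\leq-1}(R)$. By the Yoneda lemma, the homotopy classes of maps $\psi\to\Gamma$ form the group $H^0\Gamma(N)=0$.
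\end{proof}

\begin{proposition}
Let $A=K\la u_1,\dots,u_d\ra$ with $d\geq1$. Let $B$ be the product of the rings of the $2^d$ Laurent domains on which each $u_j$ satisfies one of the conditions $|u_j|\leq|\pi|$, $|u_j|\geq|\pi|$. Then there is $M\in\Dcal(A)$ such that $M\to\Tot_{d-1}M_{B^\bullet}$ is not injective on $H^0\Gamma$.
\end{proposition}
\begin{proof}
Let $M_j=\underline{A\la u_j^{-1}\ra}/\underline A$, and let $m_j\colon\underline A\to M_j$ be the class of $u_j^{-1}$. Form the tensor products $M=\bigotimes_jM_j$ and $m=\bigotimes_jm_j$ in $\Dcal(A)$. Consider the quotient of $A\la u_1^{-1},\dots,u_d^{-1}\ra$ by the closed span of the monomials having some non-negative exponent. Multiplication maps $M$ to this quotient and sends $m$ to $(u_1\cdots u_d)^{-1}$. So $m\neq0$.

The class $m_j$ vanishes in $(M_j)_B$. Where $|u_j|\geq|\pi|$, this holds because $u_j$ is invertible and $u_jm_j=0$. Where $|u_j|\leq|\pi|$, we use that $m_j$ lifts to $\underline{A\la u_j^{-1}\ra}$. The scalar extension of this module to $A\la T\ra/(u_j-\pi T)$ is the cone of the unit $u_j-\pi T$ on $\underline{A\la u_j^{-1},T\ra}$, so it is zero.

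Thus $m$ lifts to $\bigotimes_j\fib(M_j\to(M_j)_B)$, which is the total fiber of the cube $\bigotimes_j(M_j\to(M_j)_B)$. For $J\subset\{1,\dots,d\}$, let $B^{\hotimes J}$ be the completed tensor product over $A$ of copies of $B$ indexed by $J$. The functors $\Phi^A_{B^{\hotimes J}}$ are lax monoidal, so this cube maps to the cube $J\mapsto M_{B^{\hotimes J}}$. By \cite[Lemma 1.2.4.17]{HA}, the limit of the latter over non-empty $J$ is the limit of $M_{B^\bullet}$ over $\Delta_{\leq d-1}$. Hence $m$ vanishes in that limit, and therefore in $\Tot_{d-1}M_{B^\bullet}$.
\end{proof}

\section{Effectivity of descent}
In this section $A\to B$ is pure and $B^\bullet$ is its \v{C}ech nerve. A \textit{descent datum} is an object $M^\bullet$ of $\varprojlim_\Delta\Dcal(B^\bullet)$. We call it bounded above if $M^0$ is; then all $M^n$ have a common upper bound.

\begin{lemma}\label{lem:effective}
Let $M^\bullet$ be a descent datum, and $S$ an affinoid $B$-algebra. Suppose that $M^\bullet$ is bounded above, or that $S$ has finite Tor-dimension over $A$. Then
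$$\Tot\Phi^A_S(M^\bullet)\simeq(M^0)_S.$$
In the first case the tower $\Tot_n\Phi^A_S(M^\bullet)$ is pro-constant. In the second case $\Phi_S^A$ preserves limits.
\end{lemma}
\begin{proof}
Choose a surjection $A_1=A\la w\ra\to S$. Then $B_1^\bullet=B^\bullet\la w\ra$ is the \v{C}ech nerve of the pure map $A_1\to B\la w\ra$, and $M^\bullet\la w\ra$ is a descent datum for it. Put $C^\bullet=S\Lotimes_{A_1}B_1^\bullet$. By \eqref{eq:phi} and (S4),
$$X^\bullet\coloneqq\Phi_S^A(M^\bullet)\simeq C^\bullet\Lotimes_{B_1^\bullet}M^\bullet\la w\ra.$$
We have $H^{-i}(C^\bullet)=\Theta_i(B_1^\bullet)$ for the coherent functors $\Theta_i=\Tor_i^{A_1}(S,-)$, which take values in $S$-modules.

The ring $\overline C^\bullet=H^0(C^\bullet)=S\hotimes_AB^\bullet$ is the \v{C}ech nerve of $S\to S\hotimes_AB$. This map has a retraction, so the nerve is split. Hence the scalar extension $\overline X^\bullet$ of $M^\bullet$ to $\overline C^\bullet$ is the descent datum of $N=(M^0)_S\in\Dcal(S)$. Since $H^{-i}(C^\bullet)$ is a $\overline C^\bullet$-module, we obtain
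$$H^{-i}(C^\bullet)\Lotimes_{B_1^\bullet}M^\bullet\la w\ra\simeq\Phi^S_{\Theta_i(B_1^\bullet)}(N).$$
For $i>0$ we have $\Theta_i(A_1)=0$, so this has zero totalization by Theorem \ref{thm:prozero}. Therefore
\begin{equation}\label{eq:trunc}
\Tot\bigl(\tau^{\geq-i}C^\bullet\Lotimes_{B_1^\bullet}M^\bullet\la w\ra\bigr)\overset{\sim}{\lra}\Tot\overline X^\bullet\simeq N\quad\text{for all }i\geq0.
\end{equation}

Suppose that $S$ has finite Tor-dimension over $A$. For each maximal ideal $\mfrak$ of $A$, the complex $S\Lotimes_AA/\mfrak$ is bounded, hence perfect over the regular ring $(A/\mfrak)\la w\ra$. So $S$ is perfect over $A_1$; compare \cite[Lemma 4.7]{Mik22}. Then $C^\bullet=\tau^{\geq-i}C^\bullet$ for large $i$, and $\Phi^A_S$ preserves limits by Lemma \ref{lem:phi} (1). This settles the second case.

Suppose that $M^\bullet$ is bounded above. Then $X^\bullet$ is the limit over $i$ of the objects $\tau^{\geq-i}C^\bullet\Lotimes_{B_1^\bullet}M^\bullet\la w\ra$. So \eqref{eq:trunc} shows that $\Tot X^\bullet\to\Tot\overline X^\bullet\simeq N$ is an equivalence in $\Dcal(S)$. The counit $N_{B_1^\bullet}\to X^\bullet$ is a map of bounded above $C^\bullet$-modules. After applying $\overline C^\bullet\Lotimes_{C^\bullet}-$, it becomes the counit $N_{\overline C^\bullet}\to\overline X^\bullet$, which is an equivalence. This base change preserves the highest non-zero cohomology of a bounded above module, so the cone of $N_{B_1^\bullet}\to X^\bullet$ is zero. Now Corollary \ref{cor:ff}, applied over $A_1$, shows that $\Tot_nX^\bullet$ is pro-constant.
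\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (2) or (3). Then $\underline{A'}\simeq\Tot\underline{A'\hotimes_AB^\bullet}$, so $A'\to A'\hotimes_AB$ is injective for every $A'$. Take for $A'$ the trivial square-zero extension of $A$ by a finite module $N$. We find that $N\to N\otimes_AB$ is injective, which gives (1).

Assume (1). Then (2) follows from Lemma \ref{lem:pure} and Corollary \ref{cor:ff}. For (3) we may take $A'=A$, and only essential surjectivity remains.

Let $M^\bullet$ be a bounded above descent datum. By Proposition \ref{prop:retract}, the tower $\{\Tot_nM^\bullet\}_n$ is a retract of a finite limit of the towers $\{\Tot_n\Phi^A_{B^m}(M^\bullet)\}_n$ with $0\leq m\leq\dim A$. By Lemma \ref{lem:effective}, it is therefore pro-constant, and its limit is bounded above. Exact functors preserve limits of pro-constant towers, so
\begin{equation}\label{eq:conservative}
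\Phi^A_B(\Tot M^\bullet)\simeq\Tot\Phi_B^A(M^\bullet)\simeq M^0.
\end{equation}
In particular, a bounded above descent datum with zero totalization is zero. The cone of the counit $p^*\Tot M^\bullet\to M^\bullet$ is such a datum, because $p^*$ is fully faithful. This proves (3).

If $B$ has finite Tor-dimension over $A$, then \eqref{eq:conservative} holds for every descent datum, by the second case of Lemma \ref{lem:effective}. The same argument shows that \eqref{eq:descent} is an equivalence.
\end{proof}

\begin{corollary}\label{cor:hyper}
The functor $\Dcal^-$ on affinoid algebras satisfies descent for all pure hypercovers.
\end{corollary}
\begin{proof}
Full faithfulness is Corollary \ref{cor:ff}. By Theorem \ref{thm:main}, the maximal subgroupoids of the $\Dcal^-(C)$ form a sheaf $\mathcal X$ for the pure topology. By Corollary \ref{cor:ff}, the sheaf of equivalences between any two sections of $\mathcal X$ is hypercomplete. Hypercompletion is left exact, so the map from $\mathcal X$ to its hypercompletion is a monomorphism. It is also an effective epimorphism, hence an equivalence.
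\end{proof}

The next argument is related to the characterization of regular rings by complexes of flat modules in \cite{II09}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
If $A$ is regular, Theorem \ref{thm:main} applies. Conversely, assume that \eqref{eq:descent} is an equivalence. Let $\mfrak$ be a maximal ideal of $A$, and $k=A/\mfrak$. Take a resolution $G_*\to k$ by finite free modules, and let $F=\Hom_A(G_*,A)$ be the dual complex.

Over a ring of finite global dimension, every complex of flat modules is K-flat. So $F\otimes_AB$ is K-flat, and so are its base changes $F\otimes_AB^n$. Hence
$$M^\bullet=\Cond(F\otimes_AB^\bullet)\simeq R\intHom_A(\underline k,\underline{B^\bullet})$$
is a descent datum. By Corollary \ref{cor:ff}, $\Tot M^\bullet\simeq R\intHom_A(\underline k,\underline A)\simeq\Cond(F)$. Since $M^\bullet$ is effective, (S2) shows that $F\Lotimes_AB\to F\otimes_AB$ is an equivalence.

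By purity, $B$ has a residue field $k'$ above $k$. Tensoring with $k'$ over $B$, we see that $F\Lotimes_Ak'\to F\otimes_Ak'$ is an equivalence. The same then holds with $k$ in place of $k'$; that is,
$$R\Hom_A(k,A)\Lotimes_Ak\overset{\sim}{\lra}R\Hom_A(k,k).$$
So the identity of $k$ factors through a perfect complex. Thus $k$ is perfect, and $A_\mfrak$ is regular.
\end{proof}

\section{Pure descent of pseudo-coherent and perfect complexes}
We finish by extending the \v{C}ech descent statement of \cite[Theorem 1.4]{Mat22} to all pure maps. Let $\PCoh(A)$ and $\Perf(A)$ be the subcategories of pseudo-coherent and perfect complexes in $D(A)$.

We use three facts about nuclear objects of $\Dcal(A)$. They are closed under shifts, colimits and retracts. They include $\underline{A\la T\ra}$, since Banach modules are nuclear \cite[\S 3]{Mik23}. Finally, $\Cond$ identifies $\PCoh(A)$ with the nuclear pseudo-coherent objects \cite[Theorem 5.50]{And21}.

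\begin{theorem}
For every pure map $A\to B$ of affinoid algebras, the functors
$$\PCoh(A)\lra\varprojlim_{[n]\in\Delta}\PCoh(B^n),\qquad\Perf(A)\lra\varprojlim_{[n]\in\Delta}\Perf(B^n)$$
are equivalences.
\end{theorem}
\begin{proof}
The second statement follows from the first by passing to dualizable objects. For the first, let $M\in\Dcal^-(A)$ be such that every $M_{B^n}$ comes from $\PCoh(B^n)$. By Theorem \ref{thm:main} and (S2), it suffices to show that $M$ is nuclear and pseudo-coherent. Put $d=\dim A$.

Each $M_{B^n}$ is built from shifts of some $\underline{A\la T\ra}$ by colimits, so it is nuclear over $A$. By Proposition \ref{prop:retract}, $M$ is a retract of $\Tot_dM_{B^\bullet}$. Hence $M$ is nuclear.

For $V\in\Dcal^{\geq0}(A)$, put $E(V)=\Tot_d\tau^{\geq-d-1}(V_{B^\bullet})$. The map $\Tot_dV_{B^\bullet}\to E(V)$ is an equivalence after $\tau^{\geq0}$. So the natural retraction $\Tot_dV_{B^\bullet}\to V$ factors naturally through $E(V)$. Thus $R\Hom_A(M,V)$ is a natural retract of
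$$R\Hom_A(M,E(V))\simeq\Tot_dR\Hom_{B^\bullet}\bigl(M_{B^\bullet},\tau^{\geq-d-1}(V_{B^\bullet})\bigr).$$
The right-hand side commutes with filtered colimits in $V$, because each $M_{B^n}$ is pseudo-coherent. After shifting, the same holds on every $\Dcal^{\geq j}(A)$. Hence $M$ is pseudo-coherent.
\end{proof}

\end{document}
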